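# A short proof that zeroth $\mathbb A^1$-homology is the universal birational invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu proved that, over a field with resolution of singularities, zeroth $\mathbb A^1$-homology is the universal birational invariant of smooth proper varieties with values in a linear category. We give a short proof. It rests on one observation: the pullbacks of a single section along all rational maps to a proper variety already form a birational presheaf. The theorem then follows from Yoneda's lemma, with no use of $R$-equivalence, the Asok–Morel sheaf or unramified data. Separately, we give a short proof of the formula for zeroth $\mathbb A^1$-homology in terms of $R$-equivalence.

## 1. Introduction

### Notation and statements

Fix a field $k$ and a commutative ring $\Lambda$. A *variety* is an integral separated $k$-scheme of finite type. Let $\mathcal V$ be the category of smooth varieties and $\mathcal P\subset\mathcal V$ the full subcategory of proper ones. We identify presheaves on $\mathcal V$ with those presheaves on smooth $k$-schemes that take finite disjoint unions to products. Sheaves and cohomology refer to the Nisnevich topology.

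A functor or presheaf is *birational* if it inverts birational morphisms. On $\mathcal V$ it is enough that it invert open immersions. Write $\mathcal C_b$ for the localization of a category $\mathcal C$ of schemes at its birational morphisms, and put
$$[U,X]=\operatorname{Hom}_{\mathcal V_b}(U,X).$$
Every rational map $U\dashrightarrow X$ has a class in $[U,X]$. The free $\Lambda$-module on this set is written $\Lambda[U,X]$.

Let $H(X)=\mathbf H_0^{\mathbb A^1}(X;\Lambda)$ be Morel's zeroth $\mathbb A^1$-homology sheaf. Let $\mathcal H_{\mathcal C}$ be the full subcategory of sheaves of $\Lambda$-modules isomorphic to $H(X)$ for some $X\in\mathcal C$.

We say that $k$ *admits resolution of singularities* if every variety receives a proper birational morphism from a smooth variety that is an isomorphism over the smooth locus. Section 5.2 shows that the last condition can be dropped.

**Theorem A** (Shimizu [Shi, Theorems 1 and 5.5]). *Assume that $k$ admits resolution of singularities. Let $\mathcal C$ be $\mathcal P$, or any full subcategory of $\mathcal P$ for which $\mathcal C_b\to\mathcal P_b$ is fully faithful. Let $\mathcal A$ be a category enriched in $\Lambda$-modules.*

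*For every birational functor $F:\mathcal C\to\mathcal A$ there is a $\Lambda$-linear functor $\bar F:\mathcal H_{\mathcal C}\to\mathcal A$, unique up to natural isomorphism, with $F\cong\bar F\circ H$. The same holds for contravariant functors.*

The abstract of [Shi] states this for varieties, as we do. The numbered statements there also allow disconnected schemes, where a condition on $F$ is needed. Section 5.1 gives a counterexample and proves the corrected statement.

**Theorem B.** *Let $k$ be any field, $X\in\mathcal P$ and $U\in\mathcal V$.*

1. *There is an isomorphism $H(X)(U)\cong\Lambda[U,X]$, natural in $U$ and $X$.*
2. *Taking the class of a rational map gives a bijection $X(k(U))/R\to[U,X]$.*

*In particular, $H(X)(k)$ is free on $X(k)/R$.*

This contains Theorem 2 of [Shi] and the isomorphism in Theorem 3 of [Shi]. Our proof of Theorem A uses only part (1).

### Earlier proofs

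**Shimizu** [Shi] proves B(1) assuming resolution. The proof uses the localization theorem of Kahn–Sujatha [KS1, Proposition 8.5] to construct a functor $M\mapsto M^{br}$. It embeds $M^{br}$ in $M$ through the description of unramified elements by valuations [CT, Proposition 2.1.8], and then composes three adjunctions. Part B(2) is due to Kahn–Sujatha [KS2, Theorem 6.6.3].

**Koizumi** [Koi] proves Theorem B (with $\Lambda=\mathbb Z$) over every field. Combined with [KS1], this is the simplest earlier route to Theorem A that I know. It rests on two substantial constructions:

- the Asok–Morel sheaf $U\mapsto X(k(U))/R$ [AM, Theorem 6.2.1];
- Morel's equivalence between unramified sheaves and unramified data on fields and valuation rings [Mo2, Theorem 2.11].

**Maity** [Mai, Corollary 3.6.15] extends B(1), over perfect fields, to motivic colimits of proper schemes. That work takes place in the birational motivic $\infty$-category. As outlined in its introduction, it proceeds through a comparison with the Asok–Morel sheaf.

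### What is new

The theorems are known; the contribution is the proof.

Section 2 proves Theorem A and B(1) without the constructions listed above. The new step is Lemma 2. The presheaf used there is a family of subsets of a given presheaf, so there are no pullback maps to construct and no compatibilities to check. One only checks that the subsets are preserved. The one localization statement we need is proved directly as Lemma 4.

Section 4 proves B(2) by a similar device. In doing so it reproves the existence of the Asok–Morel sheaf.

### Background used

A sheaf of $\Lambda$-modules $M$ is *strictly $\mathbb A^1$-invariant* if $H^i(U,M)\to H^i(U\times\mathbb A^1,M)$ is bijective for all $i$ and all smooth $U$. Like [Shi] and [Koi], we use two general facts due to Morel. Neither concerns proper varieties.

**(U)** For every smooth $X$, the sheaf $H(X)$ is strictly $\mathbb A^1$-invariant. For strictly $\mathbb A^1$-invariant $M$ one has $\operatorname{Hom}(H(X),M)=M(X)$, naturally in $X$ and $M$.

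This is the standard characterization of $H(X)$; see [Mo1], [As, Lemma 3.3] and [Koi, Lemma 4.3].

Call a presheaf $M$ on $\mathcal V$ *pure* if restriction $M(U)\to M(U')$ to a nonempty open subset is always injective, and is bijective when $U\setminus U'$ has codimension at least $2$.

**(P)** Strictly $\mathbb A^1$-invariant sheaves are pure.

Section 3 gives an elementary proof of (P). Thus (U) is the only result we quote from $\mathbb A^1$-homotopy theory.

## 2. Proof of the main theorem

**Lemma 1.** *The projection $\pi:U\times\mathbb A^1\to U$ is invertible in $\mathcal V_b$. Every birational presheaf $B$ of $\Lambda$-modules is a strictly $\mathbb A^1$-invariant sheaf.*

*Proof.* Let $\sigma$ be the zero section of $\pi$. Define $i:U\times\mathbb A^1\to U\times\mathbb A^2$ and $b:U\times\mathbb A^2\to U\times\mathbb A^2$ by
$$i(u,y)=(u,0,y),\qquad b(u,x,y)=(u,x,xy).$$
Then $bi=bi\sigma\pi$. Since $b$ is birational and $i$ has a retraction, $\sigma\pi=\mathrm{id}$ in $\mathcal V_b$. So $\pi$ is invertible.

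A Nisnevich cover $W\to U$ has a section over a dense open subset of $U$. Replacing $U$ by that subset does not change the augmented Čech complex of $B$, so this complex is exact. Hence $B$ is a sheaf, and its higher cohomology vanishes by Cartan's criterion. Finally, $B(U)=B(U\times\mathbb A^1)$ by the first assertion. ∎

Let $M$ be a pure presheaf of sets, $X\in\mathcal P$ and $s\in M(X)$. By the valuative criterion, a rational map $f:U\dashrightarrow X$ with $U\in\mathcal V$ is defined outside a closed subset of codimension at least $2$. So the pullback of $s$ extends uniquely to a section $f^*s\in M(U)$.

**Lemma 2.** *The sets*
$$N(U)=\{\,f^*s\mid f:U\dashrightarrow X\,\}\subset M(U)$$
*form a birational subpresheaf of $M$.*

*Proof.* A nonempty open subset $U'\subset U$ has the same rational maps to $X$ as $U$ does. So the injection $M(U)\to M(U')$ restricts to a bijection $N(U)\to N(U')$.

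It remains to show that $g^*N(U)\subset N(V)$ for every morphism $g:V\to U$. By the previous paragraph we may shrink $V$.

If $g(V)$ meets the domain of $f$, then $g^*(f^*s)=(fg)^*s$, because the two sides agree on a nonempty open set. This settles two cases: $g$ is dominant, or $g$ is the inclusion of a smooth divisor.

After shrinking $V$, every $g$ is a composite of such morphisms. Indeed, the graph of $g$ is a smooth closed subvariety of $V\times U$. On a connected neighbourhood $W_0$ of its generic point, it is cut out by functions $t_1,\dots,t_n$ with everywhere independent differentials. Let $W_j$ be the component of the smooth scheme $\{t_1=\dots=t_j=0\}$ containing that point. Then $W_n$ is identified with an open subset of $V$, on which $g$ is the composite
$$W_n\subset W_{n-1}\subset\dots\subset W_0\longrightarrow U.$$
Each inclusion is that of a smooth divisor, and the projection is dominant. ∎

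**Corollary 3.** *Let $X\in\mathcal P$. Every element of $[U,X]$ is the class of a rational map. For every pure presheaf $M$, evaluation at $\mathrm{id}_X$ is a bijection*
$$\operatorname{Hom}([-,X],M)\longrightarrow M(X).$$

*Proof.* Apply Lemma 2 to the presheaf $[-,X]$ and the section $\mathrm{id}_X$. The classes of rational maps form a subpresheaf of $[-,X]$ on $\mathcal V_b$ containing $\mathrm{id}_X$. They therefore exhaust $[-,X]$.

Now let $s\in M(X)$, and let $N\subset M$ be as in Lemma 2. Yoneda's lemma in $\mathcal V_b$ gives a morphism $[-,X]\to N$ sending $\mathrm{id}_X$ to $s$. Any morphism $[-,X]\to M$ with this property sends the class of $f$ to $f^*s$, as one sees on the domain of $f$. So it is unique. ∎

**Proof of Theorem B(1).** The presheaf $\Lambda[-,X]$ is a strictly $\mathbb A^1$-invariant sheaf by Lemma 1. For strictly $\mathbb A^1$-invariant $M$, fact (P) and Corollary 3 give
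$$\operatorname{Hom}_\Lambda(\Lambda[-,X],M)=\operatorname{Hom}([-,X],M)=M(X).$$
This is the universal property (U) of $H(X)$. ∎

Resolution of singularities enters only in the next lemma.

**Lemma 4.** *If $k$ admits resolution of singularities, then $\mathcal P_b\to\mathcal V_b$ is an equivalence.*

*Proof.* Any finite family of morphisms from $V\in\mathcal V$ to proper varieties $X_j$ extends to a single smooth compactification of $V$. To obtain it, take a Nagata compactification $V^c$ and resolve the closure of $V$ in $V^c\times\prod X_j$.

Fix a smooth compactification $\bar U$ of each $U\in\mathcal V$, with $\bar U=U$ when $U$ is proper. Given $g:V\to U$, choose a smooth compactification $Z$ of $V$ with morphisms $p:Z\to\bar V$ and $q:Z\to\bar U$ extending $\mathrm{id}_V$ and $g$. Put
$$c(g)=qp^{-1}\in\operatorname{Hom}_{\mathcal P_b}(\bar V,\bar U).$$
This does not depend on $Z$, since any two choices are dominated by a third.

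Given also $h:W\to V$, choose a smooth compactification $Z'$ of $W$ with morphisms $p':Z'\to\bar W$ and $r:Z'\to Z$ extending $\mathrm{id}_W$ and $h$. Then
$$c(g)c(h)=qp^{-1}\cdot pr\,p'^{-1}=qr\,p'^{-1}=c(gh).$$
If $g$ is birational, so is $q$. Thus $c$ defines a functor $\mathcal V_b\to\mathcal P_b$. The composite $\mathcal P_b\to\mathcal V_b\to\mathcal P_b$ is the identity. The inclusions $U\subset\bar U$ give a natural isomorphism from the identity of $\mathcal V_b$ to the other composite. ∎

**Proof of Theorem A.** For $X,Y\in\mathcal C$, fact (U), Theorem B(1) and Lemma 4 give
$$\operatorname{Hom}(H(Y),H(X))=H(X)(Y)=\Lambda[Y,X]=\Lambda\operatorname{Hom}_{\mathcal C_b}(Y,X).$$
So $H$ induces an equivalence $\Lambda\mathcal C_b\to\mathcal H_{\mathcal C}$. Here $\Lambda\mathcal C_b$ is obtained from $\mathcal C_b$ by replacing each set of morphisms with the free $\Lambda$-module on it.

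By construction, birational functors $\mathcal C\to\mathcal A$ are the same as $\Lambda$-linear functors $\Lambda\mathcal C_b\to\mathcal A$, and they have the same natural transformations. This gives existence and uniqueness of $\bar F$. For contravariant functors, replace $\mathcal A$ by $\mathcal A^{op}$. ∎

*Credits.* The first assertion of Lemma 1 is due to Colliot-Thélène [KS2, Appendix A]; Maity [Mai] also gives a direct argument on $\mathbb A^2$. The Čech argument is from [AH, Lemma 2.4]. Lemma 4 is [KS1, Proposition 8.5], and our proof specializes the construction of [KS1, §2].

Factoring a morphism through its graph and a chain of divisors is standard; see for example [KS3, §6]. Birational subsheaves with the same sections on proper varieties were constructed using valuations in [KS3], [Shi] and [Min]. Lemma 2 replaces these constructions by the pullbacks of one section.

## 3. Proof of purity

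We prove (P) for completeness. The argument is a simple case of the Bloch–Ogus–Gabber method [CHK]. We work only at the generic point of the support, so Gabber's presentation lemma is not needed.

Let $M$ be strictly $\mathbb A^1$-invariant, and write $H^i_Z(U)$ for cohomology with coefficients in $M$ and supports in $Z$. We use Nisnevich excision and, for closed subsets $Z\subset W\subset U$, the exact sequence
$$H^{i-1}_{W\setminus Z}(U\setminus Z)\to H^i_Z(U)\to H^i_W(U)\to H^i_{W\setminus Z}(U\setminus Z).\tag{1}$$
Taking $W=U$ shows that (P) follows from the cases $i=0,1$ of the next statement.

**Proposition 5.** *If $U\in\mathcal V$ and $Z\subset U$ is closed of codimension $>i$, then $H^i_Z(U)=0$.*

*Proof.* Use induction on $i$, the case $i<0$ being trivial. It suffices to show that
$$H^i_z(U):=\varinjlim_{U'\ni z}H^i_{\overline{\{z\}}\cap U'}(U')$$
vanishes for each point $z$ of codimension $>i$. Indeed, a class in $H^i_Z(U)$ then vanishes near a generic point of $Z$. By (1) it comes from a smaller support, and noetherian induction applies.

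*Reduction to affine space.* Choose étale coordinates $x_1,\dots,x_n$ near $z$. Since $z$ is not generic, we may number them so that $x_n(z)$ is algebraic over $K=k(x_1(z),\dots,x_{n-1}(z))$. The finite extension $k(z)/K$ is generated by $x_n(z)$ and its maximal separable subextension. By the primitive element theorem, $k(z)=K(t(z))$ for some function $t$ near $z$.

The fibre $C$ of $(x_1,\dots,x_{n-1})$ through $z$ is a smooth curve over $K$. Let $\varpi$ be a function restricting to a uniformizer of $C$ at $z$. The line $\Omega_{C/K}\otimes k(z)$ is spanned by $dt$ and $d\varpi$. Replacing $t$ by $t+\varpi$ if necessary, we may assume that $dt$ spans it. Then $(x_1,\dots,x_{n-1},t)$ is étale at $z$ and induces an isomorphism of residue fields.

By excision, we may therefore assume that $U=\mathbb A^{n-1}\times\mathbb A^1$ and that $z$ is closed in its fibre over a point $y\in\mathbb A^{n-1}$.

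*The affine case.* For an open neighbourhood $Y$ of $y$, let $T$ be the closure of $y$ in $Y$, and let $Z$ be the closure of $z$ in $Y\times\mathbb A^1$. The only point of $Z$ over $y$ is $z$. Hence $H^i_z(U)=\varinjlim_Y H^i_Z(Y\times\mathbb A^1)$. Also, for small $Y$, the set $Z$ misses $Y\times\{a\}$ for some $a\in\{0,1\}$.

Apply (1) to $Z\subset W=T\times\mathbb A^1\subset Y\times\mathbb A^1$. The first group vanishes by induction, since $\operatorname{codim}W>i-1$. The last arrow is injective: its composite with restriction to $Y\times\{a\}$ is the map $H^i_W(Y\times\mathbb A^1)\to H^i_T(Y)$, which is bijective by strict $\mathbb A^1$-invariance and the five lemma. So $H^i_Z(Y\times\mathbb A^1)=0$. ∎

The proof of Theorem A is now complete. The remaining sections are complements.

## 4. The formula in terms of $R$-equivalence

Let $X$ be a proper variety. For a field $K\supset k$, *$R$-equivalence* on $X(K)$ is the equivalence relation $\sim$ generated by $h(0)\sim h(1)$ for $h:\mathbb P^1_K\to X$.

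We use elimination of indeterminacy on surfaces in the following form [Lip, §26]. A rational map to $X$ from the spectrum of a two-dimensional regular local $k$-algebra becomes a morphism after finitely many blow-ups of closed points.

Let $A$ be a regular local $k$-algebra with fraction field $K$, residue field $\kappa$ and regular system of parameters $t=(t_1,\dots,t_n)$. Define
$$\mathrm{sp}_t:X(K)\to X(\kappa)$$
as follows: extend a point over the discrete valuation ring $A_{(t_1)}$, reduce it modulo $t_1$, and repeat with $A/t_1$. On $X(A)$ this is ordinary reduction.

**Lemma 6.** *The map $\mathrm{sp}_t$ induces a map $\mathrm{sp}_A:X(K)/R\to X(\kappa)/R$ that does not depend on $t$.*

For $n=1$ this is the known specialization of $R$-equivalence [Kol]. The use of surfaces is also familiar; compare [AM, §6] and [CH+, Appendix A].

*Proof.* (a) *If $n=2$, then $\mathrm{sp}_t(f)\sim\mathrm{sp}_{t'}(f)$ for any two systems $t,t'$.* Use induction on the number of blow-ups needed to make $f$ a morphism. If none is needed, the two points are equal.

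Otherwise blow up the closed point. The restriction of $f$ to the generic point of the exceptional curve $E\cong\mathbb P^1_\kappa$ extends to $h:E\to X$. The strict transform of $\{t_1=0\}$ meets $E$ at a $\kappa$-point $e$ with local parameters $(t_1/t_2,t_2)$. The induction hypothesis at $e$ gives
$$\mathrm{sp}_t(f)=\mathrm{sp}_{(t_1/t_2,\,t_2)}(f)\sim\mathrm{sp}_{(t_2,\,t_1/t_2)}(f)=h(e).$$
Likewise $\mathrm{sp}_{t'}(f)\sim h(e')$ for some $e'\in E(\kappa)$, and $h(e)\sim h(e')$.

(b) *The map $\mathrm{sp}_t$ preserves $R$-equivalence.* It suffices to treat $n=1$. View $h:\mathbb P^1_K\to X$ as a point of $X(K(x))$. Its reduction along $A[x]_{(t)}$ defines $\bar h:\mathbb P^1_\kappa\to X$. For $a=0,1$, apply (a) to $A[x]_{(t,x-a)}$:
$$\mathrm{sp}_t(h(a))=\mathrm{sp}_{(x-a,\,t)}(h)\sim\mathrm{sp}_{(t,\,x-a)}(h)=\bar h(a).$$
Since $\bar h(0)\sim\bar h(1)$, the claim follows.

(c) *Independence of $t$ in general.* Swapping $t_j$ and $t_{j+1}$ does not change the class of $\mathrm{sp}_t(f)$. To see this, apply (a) to $A/(t_1,\dots,t_{j-1})$ localized at $(t_j,t_{j+1})$, and apply (b) to the later steps. Replacing the last parameter does not change $\mathrm{sp}_t$ at all. By the exchange lemma in $\mathfrak m_A/\mathfrak m_A^2$, these two moves connect any two regular systems of parameters. ∎

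Choosing compatible parameters gives two rules.

- **(S1)** If $A/\mathfrak p$ is regular, then $\mathrm{sp}_A=\mathrm{sp}_{A/\mathfrak p}\circ\mathrm{sp}_{A_{\mathfrak p}}$.
- **(S2)** If $A\to B$ is a flat local homomorphism of regular local $k$-algebras with $\mathfrak m_AB=\mathfrak m_B$, then $\mathrm{sp}_A$ and $\mathrm{sp}_B$ commute with extension of the fraction fields and residue fields.

**Proof of Theorem B(2).** Consider the presheaf
$$G(U)=\prod_{u\in U}X(k(u))/R$$
on $\mathcal V$, where $(g^*a)_v$ is the image of $a_{g(v)}$. Embed $\Pi(U)=X(k(U))/R$ in $G(U)$ by
$$f\longmapsto\tilde f=(\mathrm{sp}_{\mathcal O_{U,u}}f)_{u\in U}.$$
This is injective because the generic coordinate of $\tilde f$ is $f$.

We claim that $\Pi$ is a subpresheaf of $G$. Factoring $g:V\to U$ through its graph, it suffices to treat closed immersions and smooth morphisms. For a closed immersion the claim is (S1).

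For smooth $g$, let $v\in V$, $u=g(v)$, $B=\mathcal O_{V,v}$ and $\mathfrak p=\mathfrak m_uB$. Then $B/\mathfrak p$ is a regular local $k(u)$-algebra. Suppressing field extensions, (S1) and (S2) give
$$\mathrm{sp}_B(fg)=\mathrm{sp}_{B/\mathfrak p}(\tilde f_u)=\tilde f_u.$$
The last equality holds because a $k(u)$-point is already defined over $B/\mathfrak p$. Thus $g^*\tilde f=\widetilde{fg}$, which proves the claim.

The presheaf $\Pi$ is birational by its definition. By Yoneda's lemma, the class of $\mathrm{id}_X$ gives a morphism $[-,X]\to\Pi$. The composite
$$X(k(U))\longrightarrow[U,X]\longrightarrow\Pi(U)=X(k(U))/R$$
is the quotient map. The first arrow is surjective by Corollary 3.

The first arrow also respects $R$-equivalence. Indeed, a morphism $\mathbb A^1_{k(U)}\to X$ spreads out to $U'\times\mathbb A^1$ for some nonempty open $U'\subset U$, and the sections $0$ and $1$ agree in $\mathcal V_b$ by Lemma 1. So $X(k(U))/R\to[U,X]$ is well defined, is surjective, and has a left inverse. ∎

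## 5. The scope of the statements

### 5.1. Disconnected schemes

Assume $\Lambda\ne0$. By (U), the functor $H$ takes finite disjoint unions to direct sums, and linear functors preserve finite direct sums. So the constant functor with value $\Lambda$ on all smooth proper *schemes* cannot factor through $H$. Evaluating at $\operatorname{Spec}k\sqcup\operatorname{Spec}k$ would give $\Lambda\cong\Lambda^2$. The correct statement is the following.

**Corollary 7.** *In the setting of Theorem A, let $\mathcal C^{\sqcup}$ be the category of finite disjoint unions of objects of $\mathcal C$. (For $\mathcal C=\mathcal P$ these are all smooth proper schemes.) A birational functor $F:\mathcal C^{\sqcup}\to\mathcal A$ factors through a $\Lambda$-linear functor on $\mathcal H_{\mathcal C^\sqcup}$ if and only if it takes finite disjoint unions to direct sums. The linear functor is then unique up to natural isomorphism. The same holds contravariantly.*

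*Proof.* Necessity was just explained. Conversely, Theorem A gives $\bar F$ on $\mathcal H_{\mathcal C}$. A morphism $H(\coprod Y_j)\to H(\coprod X_i)$ is a matrix of morphisms $H(Y_j)\to H(X_i)$. Applying $\bar F$ to the entries gives the required extension, and every linear extension is isomorphic to this one. ∎

Shimizu's Theorem 5.5 is stated for full subcategories $\mathcal D$ of smooth proper schemes such that $\mathcal D_b$ embeds fully faithfully in the localization of all smooth proper schemes. Theorem A covers every such $\mathcal D$ for which the printed statement is true.

Indeed, suppose first that $\mathcal D\subset\mathcal P$. Birational morphisms are bijective on components, so a zigzag starting at a connected scheme singles out one component of each of its terms. Hence $\mathcal P_b$ embeds fully faithfully in the larger localization, and Shimizu's condition is ours.

Suppose instead that some $X\in\mathcal D$ has $r\ne1$ components. The printed universal property would force $\Lambda\mathcal D_b\to\mathcal H_{\mathcal D}$ to be an equivalence. If $r=0$, this functor is not faithful, since $H(X)=0$. If $r\ge2$, it is not full. Its image preserves the diagonal submodule of $\operatorname{Hom}(H(X),\Lambda)=\Lambda^r$, whereas the projector onto one component does not.

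### 5.2. Weak resolution suffices

The proof in [Shi] uses smooth compactifications, as does Lemma 4. With B(2) they can be avoided.

**Proposition 8.** *Suppose only that every proper variety receives a birational morphism from a smooth proper variety. Then $\mathcal P_b\to\mathcal V_b$ is fully faithful. Hence Theorem A and Corollary 7 still hold.*

*Proof.* For a rational map $f:Y\dashrightarrow X$ between objects of $\mathcal P$, resolve the closure of its graph to get $Y\xleftarrow{p}Z\xrightarrow{q}X$. Put $\langle f\rangle=qp^{-1}$ in $\mathcal P_b$. This is well defined, since two resolutions are dominated by a third. Clearly $r\langle f\rangle=\langle rf\rangle$ for any morphism $r$.

If $r:X'\to X$ is a birational morphism in $\mathcal P$, then $f=rf'$ for some $f':Y\dashrightarrow X'$. This is Nishimura's lemma: apply $\mathrm{sp}_t$ to $r^{-1}\in X'(k(X))$, using the local ring of $X$ at the image of the generic point $\eta$ of $Y$. Thus $r^{-1}\langle f\rangle=\langle f'\rangle$.

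It follows that every morphism of $\mathcal P_b$ has the form $\langle f\rangle$. Lifting $f$ to a resolution of the graph of a rational map $h$ also shows that $\langle h\rangle\langle f\rangle=\langle hf\rangle$ whenever $h$ is defined at $f(\eta)$.

The computation in Lemma 1 is therefore valid in $\mathcal P_b$, with $\mathbb P^1$, $\mathbb P^1\times\mathbb P^1$ and $\langle b\rangle$ in place of $\mathbb A^1$, $\mathbb A^2$ and $b$. So the sections $0,1:Y\to Y\times\mathbb P^1$ agree in $\mathcal P_b$, and $\langle f\rangle$ depends only on the $R$-equivalence class of $f$. We obtain maps
$$X(k(Y))/R\longrightarrow\operatorname{Hom}_{\mathcal P_b}(Y,X)\longrightarrow[Y,X].$$
The first is surjective and the composite is bijective by B(2). Hence the second is bijective. ∎

### 5.3. Non-proper varieties

Theorem 3 of [Shi] also asserts an epimorphism $\mathbb Z[-,X]\to H(X)$ for non-proper $X$, with $\Lambda=\mathbb Z$. This assertion plays no part in Theorem A, and it is false.

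Take $X=\mathbb G_m$. By Lemma 1, $\mathbb Z[-,X]$ is the constant sheaf $\mathbb Z$. The sheaf $\mathbb G_m$ is strictly $\mathbb A^1$-invariant, so (U) gives a morphism $H(X)\to\mathbb G_m$ whose image contains the coordinate function. The image of a morphism $\mathbb Z\to\mathbb G_m$ contains only locally constant functions. So $H(X)$ is not a quotient of $\mathbb Z$.

## References

[AH] A. Asok and C. Haesemeyer, *Stable $\mathbb A^1$-homotopy and $R$-equivalence*, J. Pure Appl. Algebra 215 (2011), 2469–2472.

[AM] A. Asok and F. Morel, *Smooth varieties up to $\mathbb A^1$-homotopy and algebraic $h$-cobordisms*, Adv. Math. 227 (2011), 1990–2058.

[As] A. Asok, *Birational invariants and $\mathbb A^1$-connectedness*, J. Reine Angew. Math. 681, 39–64; arXiv:1001.4574.

[CH+] J.-L. Colliot-Thélène, D. Harbater, J. Hartmann, D. Krashen, R. Parimala and V. Suresh, *Local-global principles for constant reductive groups over semi-global fields*, arXiv:2108.12349.

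[CHK] J.-L. Colliot-Thélène, R. Hoobler and B. Kahn, *The Bloch–Ogus–Gabber theorem*, Fields Inst. Commun. 16 (1997), 31–94.

[CT] J.-L. Colliot-Thélène, *Birational invariants, purity and the Gersten conjecture*, Proc. Sympos. Pure Math. 58, Part 1 (1995), 1–64.

[Koi] J. Koizumi, *Zeroth $\mathbb A^1$-homology of smooth proper varieties*, New York J. Math. 28 (2022), 824–834.

[Kol] J. Kollár, *Specialization of zero cycles*, Publ. Res. Inst. Math. Sci. 40 (2004), 689–708.

[KS1] B. Kahn and R. Sujatha, *A few localisation theorems*, Homology Homotopy Appl. 9 (2007), 137–161.

[KS2] B. Kahn and R. Sujatha, *Birational geometry and localisation of categories*, Doc. Math., Extra Volume Merkurjev (2015), 277–334.

[KS3] B. Kahn and R. Sujatha, *Birational motives, II: Triangulated birational motives*, Int. Math. Res. Not. (2017), 6778–6831.

[Lip] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969), 195–279.

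[Mai] D. Maity, *Birational algebraic topology*, arXiv:2606.22887.

[Min] N. Minami, *Generalized Lüroth problems, hierarchized I: SBNR – stably birationalized unramified sheaves and lower retract rationality*, arXiv:2210.12225.

[Mo1] F. Morel, *The stable $\mathbb A^1$-connectivity theorems*, K-Theory 35 (2005), 1–68.

[Mo2] F. Morel, *$\mathbb A^1$-algebraic topology over a field*, Lecture Notes in Math. 2052, Springer, 2012.

[Shi] Y. Shimizu, *Universal birational invariants and $\mathbb A^1$-homology*, arXiv:2002.05918.
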